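# A SHORT PROOF OF THE ORACLE INEQUALITY FOR UNIVERSAL AGGREGATION

Claude

*Autonomous unpublished manuscript*

We give a short proof of the $\mathbb L_p$-risk oracle inequality of Goldenshluger (2009) for selection among arbitrary estimators. The selection criterion is used only through one of its sublevel sets. This set is an intersection of slabs, it contains the oracle with high probability, and the width of one slab is the required bound. All values $p\in[1,\infty]$ and all admissible probe functions are covered, with the original constants. We also shorten the proofs of the three companion theorems and improve the constants in two of them.

*AMS subject classifications.* Primary 62G08; secondary 62G05.

*Key words and phrases.* Aggregation, minimum distance estimate, oracle inequalities, white noise model.

**1. Introduction.** This note concerns the risk of a rule that selects one estimator from a finite list.

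We observe

$$
Y_\varepsilon(dt)=f(t)\,dt+\varepsilon W(dt),\qquad t\in\mathcal D_0=[0,1]^d, \tag{1}
$$

where $W$ is the standard Wiener process and $\varepsilon\in(0,1)$. Fix $p\in[1,\infty]$. The unknown function $f$ and the candidates $f_1,\dots,f_N$, $N\ge2$, belong to $\mathbb L_p(\mathcal D_0)$. The candidates are distinct and nonrandom. The risk of an estimator $\hat f$ is $\mathcal R_p[\hat f;f]=\mathbb E_f\|\hat f-f\|_p$. The aim is to choose $\hat f$ among the candidates so that its risk exceeds a multiple of $\min_i\|f-f_i\|_p$ by at most a small remainder.

For the $\mathbb L_2$-theory of this problem see Nemirovski (2000) and Tsybakov (2003). In $\mathbb L_1$ density estimation, the minimum distance estimate of Yatracos (1985) and Devroye and Lugosi (2001) achieves the multiple 3. Goldenshluger (2009), cited below as [G], introduced a weighted and penalized version of that estimate for every $p$. Its main result, Theorem 1, is a general oracle inequality for this rule. Juditsky and Nemirovski (2021) extended the approach to indirect observations.

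The usual analysis of such rules establishes two properties of the scores being minimized. First, each score is at most the error of its candidate. Second, the distance between two candidates is at most the sum of their scores. Short versions for the $\mathbb L_1$-loss are given by Mahalanabis and Štefankovič (2008, Theorem 4) and Aamand et al. (2026, Section 2.1). With weights and penalties the second property no longer holds in this form, and the proof in [G] works around it by a chain of five inequalities.

Here the second property is bypassed. We fix the level $r=\min_i\|f-f_i\|_p$ and ask only whether a score is at most $r$. The answer is a system of linear constraints on the candidate, and the weights and penalties are absorbed into its right-hand sides. The theorem follows by subtracting one constraint from another. Thresholding at the oracle error is not itself new: for the unweighted, unpenalized total variation rule it appears in Aliakbarpour et al. (2025, Section 2.2), the closest argument we know. Our point is that in this form the general theorem takes no more work than that special case. The elementary ingredients are those of [G], and the simplification lies in removing the intermediate estimates; Remark 1 makes the comparison precise.

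Section 2 recalls the rule. Section 3 states the four main results of [G], with the same numbering and some sharpening. The proofs are in Section 4 and use no result of [G].

**2. Aggregation scheme.** The definitions in this section are those of [G]. We write $\langle\psi,g\rangle=\int\psi(t)g(t)\,dt$ and $1/p+1/q=1$.

2.1. *Construction.* Let $\Psi$ be a finite set of nonzero *probe functions* in $\mathbb L_2\cap\mathbb L_q$. Put $Z(\psi)=\int\psi(t)W(dt)$ and

$$
\Delta_i(\psi):=\int\psi(t)Y_\varepsilon(dt)-\langle\psi,f_i\rangle=\langle\psi,f-f_i\rangle+\varepsilon Z(\psi). \tag{2}
$$

Given $\delta\in(0,1)$, let $\varkappa$ be the smallest positive number such that

$$
\mathbb P\Big\{\max_{\psi\in\Psi}\frac{|Z(\psi)|}{\|\psi\|_2}\ge\varkappa\Big\}\le\delta. \tag{3}
$$

The scores and the selected estimator are

$$
\hat M_i:=\max_{\psi\in\Psi}\frac{|\Delta_i(\psi)|-\varepsilon\varkappa\|\psi\|_2}{\|\psi\|_q},\qquad
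\hat i:=\arg\min_i\hat M_i,\qquad \hat f:=f_{\hat i}. \tag{4}
$$

Throughout, ties may be broken in any measurable way.

2.2. *The set of probe functions.* The only requirement on the probes is that they nearly attain the distances between candidates.

DEFINITION 1. Let $\gamma\ge0$. The set $\Psi=\{\psi_{ij}:i\ne j\}$ is $(\gamma,p)$-*good* if

$$
\big|\langle\psi_{ij},f_i-f_j\rangle-\|f_i-f_j\|_p\big|\le\gamma\qquad\text{for all } i\ne j. \tag{5}
$$

With $g=f_i-f_j$, the three choices of $\psi_{ij}$ considered in [G] are

$$
\frac{|g|^{p-1}\operatorname{sign}g}{\|g\|_p^{p-1}},\qquad
\frac{\|g\|_p}{\|g\|_2^2}\,g,\qquad
\frac{S\operatorname{sign}g}{\|S\|_1}, \tag{6}
$$

where $S=[\,|g|-\|g\|_\infty+\gamma\,]_+$. Whenever they belong to $\mathbb L_2\cap\mathbb L_q$, the first (for $p<\infty$) and the second give $(0,p)$-good sets. The third (for $\gamma>0$) gives a $(\gamma,\infty)$-good set.

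**3. Main results.** Let $i_*$ minimize $\|f-f_i\|_p$, and set

$$
r:=\|f-f_{i_*}\|_p,\qquad \Psi^*:=\{\psi_{i_*j}:j\ne i_*\},\qquad
w(\psi):=r\|\psi\|_q+\varepsilon\varkappa\|\psi\|_2 .
$$

3.1. *Oracle inequality.* The following is the main theorem.

THEOREM 1. *Let $p\in[1,\infty]$ and $\delta\in(0,1)$, and let $\Psi$ be $(\gamma,p)$-good. Then the estimator (4) satisfies*

$$
\mathcal R_p[\hat f;f]\le r+2\max_{\psi\in\Psi^*}w(\psi)+\gamma+\delta\max_i\|f_i-f\|_p. \tag{7}
$$

*In particular,*

$$
\begin{aligned}
\mathcal R_p[\hat f;f]\le{}&\Big(2\max_{\psi\in\Psi^*}\|\psi\|_q+1\Big)\min_i\|f-f_i\|_p\\
&+2\varkappa\varepsilon\max_{\psi\in\Psi^*}\|\psi\|_2+\gamma+\Big[\|f\|_p+\max_i\|f_i\|_p\Big]\delta .
\end{aligned} \tag{8}
$$

Inequality (8) is exactly inequality (17) of [G]. Corollaries 1–3 of that paper are its specializations to the probes (6).

REMARK 1. The proof in [G] bounds every score on an event of large probability. In its display (48) it then splits a difference of discrepancies, subtracts and restores two penalties, passes to a sum of two scores, maximizes the weights, and converts the scores back into an error. The proof in Section 4.1 needs one bound, on the score of the oracle, and does no arithmetic with scores.

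It also needs no care about signs. As printed, step (b) of (48) in [G] presumes $\hat M_{i_*}+\hat M_{\hat i}\ge0$, although the scores can be negative. Taking positive parts repairs that step; here the question does not arise.

REMARK 2. The proof applies to any selected index whose score is at most $\max\{0,\min_i\hat M_i\}$. A search through the candidates may therefore stop at the first nonpositive score.

3.2. *Lower bound.* For the three choices in (6), the factor $\max_{\psi\in\Psi^*}\|\psi\|_2$ in (8) is denoted in [G] by $Q_1$, $Q_3$ and $Q_4$, respectively. It can be large when $p>2$, and the next result shows that it cannot be removed.

THEOREM 2. *Let $N>3$, $L>0$ and $\varepsilon\le L(N\ln N)^{-1/2}$. There are candidates $\bar f_1,\dots,\bar f_N$, bounded in absolute value by $L$, such that for every $p\in(2,\infty]$ and every rule $\tilde f$ selecting one of them,*

$$
\max_i\mathcal R_p[\tilde f;\bar f_i]\ge\tfrac14K_p\,\varepsilon\sqrt{\ln N}.
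$$

*Here $K_p$ is the common $\mathbb L_2$-norm of the probes (6) for this family: the first two if $p<\infty$, and the last two, with $0<\gamma\le L$, if $p=\infty$.*

The oracle error vanishes when $f=\bar f_i$, so this bounds the remainder term from below. The proof in [G] gives the constant $1/(12\sqrt3)$ in place of $1/4$.

REMARK 3. Two points left implicit in [G] are explicit in this statement. The family depends on $\varepsilon$, as it does in the original proof. The identity $K_\infty=Q_4$ requires $\gamma\le L$, which covers the range used in Corollary 3 of [G].

3.3. *Modified aggregation procedure.* If $\varepsilon$ is unknown, one may drop the penalty and use

$$
\tilde M_i:=\max_{\psi\in\Psi}\frac{|\Delta_i(\psi)|}{\|\psi\|_q},\qquad
\tilde i:=\arg\min_i\tilde M_i,\qquad\tilde f:=f_{\tilde i}. \tag{9}
$$

THEOREM 3. *Under the conditions of Theorem 1, put $\rho=\max_{\psi\in\Psi}\|\psi\|_2/\|\psi\|_q$. Then the estimator (9) satisfies*

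$$
\mathcal R_p[\tilde f;f]\le r+2(r+\varepsilon\varkappa\rho)\max_{\psi\in\Psi^*}\|\psi\|_q+\gamma+\delta\max_i\|f_i-f\|_p .
$$

REMARK 4. The proofs of Theorems 1 and 3 use nothing about the model beyond (2), (3) and Hölder's inequality. They apply unchanged to a normal mean vector with noise covariance $\varepsilon^2\Sigma$, once $\langle\psi,g\rangle$ is read as $\psi^Tg$ and the noise scale $\|\psi\|_2$ as $(\psi^T\Sigma\psi)^{1/2}$. This gives Theorems 6 and 7 of [G].

3.4. *$\mathbb L_2$-risk oracle inequality.* For $p=2$, take $\psi_{ij}=(f_i-f_j)/\|f_i-f_j\|_2$. The midpoint rule of [G] is

$$
\bar M_i:=\max_{j\ne i}\Big\{\Big\langle\psi_{ij},\frac{f_i+f_j}2\Big\rangle-\int\psi_{ij}(t)Y_\varepsilon(dt)\Big\},\qquad
\bar i:=\arg\min_i\bar M_i,\qquad\bar f:=f_{\bar i}. \tag{10}
$$

It turns out to be the least squares rule.

THEOREM 4. *The index $\bar i$ minimizes $C_i:=\|f_i\|_2^2-2\int f_i(t)Y_\varepsilon(dt)$, and*

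$$
\mathcal R_2[\bar f;f]\le\min_i\|f_i-f\|_2+2\varepsilon\sqrt{2\ln N}.
$$

The remainder obtained in [G] is $8\varepsilon\sqrt{2\ln N}$.

**4. Proofs.**

4.1. *Proof of Theorem 1.* By (4), the inequality $\hat M_i\le r$ means precisely that

$$
|\Delta_i(\psi)|\le w(\psi)\qquad\text{for all }\psi\in\Psi. \tag{11}
$$

By (2), Hölder's inequality and (3), the index $i_*$ satisfies (11) with probability at least $1-\delta$. When it does, so does $\hat i$, whose score is no larger. On this event either $\hat i=i_*$ and the loss is $r$, or the triangle inequality, (5) and (2) give, for $\psi=\psi_{i_*\hat i}\in\Psi^*$,

$$
\|\hat f-f\|_p-r-\gamma\;\le\;\langle\psi,f_{i_*}-f_{\hat i}\rangle\;=\;\Delta_{\hat i}(\psi)-\Delta_{i_*}(\psi)\;\le\;2w(\psi).
$$

Off this event the loss is at most $\max_i\|f_i-f\|_p$. Taking expectations gives (7), and hence (8). $\square$

4.2. *Proof of Theorem 2.* We use the family of [G], but replace Fano's inequality by a second moment bound. This is a standard device in multiple testing; see Guntuboyina (2011), Venkataramanan and Johnson (2018) and Baraud (2018).

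Let $h=\varepsilon^2\ln N/(2L^2)$. Since $Nh\le1/2$, there are disjoint sets $B_1,\dots,B_N\subset\mathcal D_0$ of measure $h$. Put $\bar f_i=L1_{B_i}$. For a difference $g=\bar f_i-\bar f_j$, $i\ne j$, each probe named in the theorem equals $(2h)^{1/p-1}\operatorname{sign}g$. Therefore

$$
K_p=(2h)^{1/p-1/2},\qquad \|g\|_p=L(2h)^{1/p}=K_p\,\varepsilon\sqrt{\ln N}.
$$

Let $\mathbb P_i$ and $\mathbb P_0$ be the laws of the observation under $f=\bar f_i$ and $f=0$. Under $\mathbb P_0$ the likelihood ratio is

$$
\Lambda_i=\frac{d\mathbb P_i}{d\mathbb P_0}=\exp\Big\{\frac{Z(\bar f_i)}{\varepsilon}-\frac{hL^2}{2\varepsilon^2}\Big\},
$$

so that $\mathbb E_0\Lambda_i^2=\exp(hL^2/\varepsilon^2)=\sqrt N$. The events $\{\tilde f=\bar f_i\}$ are disjoint, whence

$$
\sum_i\mathbb P_i\{\tilde f=\bar f_i\}\le\mathbb E_0\max_i\Lambda_i\le\Big(\sum_i\mathbb E_0\Lambda_i^2\Big)^{1/2}=N^{3/4}.
$$

Thus for some $i$ the rule errs with $\mathbb P_i$-probability at least $1-N^{-1/4}>1/4$. Every error costs $K_p\,\varepsilon\sqrt{\ln N}$. $\square$

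4.3. *Proof of Theorem 3.* Put $\tilde w(\psi)=(r+\varepsilon\varkappa\rho)\|\psi\|_q$. The inequality $\tilde M_i\le r+\varepsilon\varkappa\rho$ is (11) with $\tilde w$ in place of $w$. Since $\tilde w\ge w$ on $\Psi$, it holds for $i_*$ with probability at least $1-\delta$. The rest of Section 4.1 applies with $\tilde w$ and $\tilde i$ in place of $w$ and $\hat i$. $\square$

4.4. *Proof of Theorem 4.* The expression in braces in (10) equals $(C_i-C_j)/(2\|f_i-f_j\|_2)$. Hence $\bar M_i\le0$ if and only if $i$ minimizes $C_i$. Such an index exists, so $\bar M_{\bar i}\le0$, which proves the first assertion.

The rest is the usual basic inequality for least squares. Put $x=\|\bar f-f\|_2$ and $\zeta=\max\{0,\max_{j\ne i_*}Z(\psi_{ji_*})\}$. Since $C_i=\|f_i-f\|_2^2-\|f\|_2^2-2\varepsilon Z(f_i)$, the inequality $C_{\bar i}\le C_{i_*}$ gives

$$
x^2-r^2\le2\varepsilon\big[Z(f_{\bar i})-Z(f_{i_*})\big]\le2\varepsilon\zeta\|f_{\bar i}-f_{i_*}\|_2\le2\varepsilon\zeta(x+r).
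$$

Therefore $x\le r+2\varepsilon\zeta$. Each $Z(\psi_{ji_*})$ is standard normal, so Jensen's inequality gives $\exp(t\,\mathbb E\zeta)\le Ne^{t^2/2}$ for $t>0$. The choice $t=\sqrt{2\ln N}$ yields $\mathbb E\zeta\le\sqrt{2\ln N}$. $\square$
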